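\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[theor]{Example}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
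\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}

\title[Products of semisimple conjugacy classes]{On products of semisimple conjugacy classes in the finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20D06, 20E45, 20G40}
\keywords{Finite groups of Lie type, products of conjugacy classes, conjugacy class exponent, character values}

\begin{document}

\begin{abstract}
Let $s_1,\ldots,s_k$ be semisimple elements of a simply connected finite group of Lie type, other than a Suzuki or Ree group. We prove that the product of their conjugacy classes contains $1$ if $\sum_i(1-\alpha(s_i))>2$, where $\alpha(s)\in[0,1]$ depends only on the root system of the centralizer of $s$. There is no restriction on the field, the characteristic or the rank, and the inequality cannot be relaxed. Gow's theorem is the case of three classes of which two are regular. In a classical group of dimension $n$ it suffices that the supports of the $s_i$ add up to more than $2n+8$. As applications, we bound the covering numbers of semisimple classes, and we show that $\PSL_n(q)$, $n>2$, has conjugacy class exponent $\min\{n,m\}$ whenever $m=(q-1)/(n,q-1)\geq 20$.
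\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplication of semisimple conjugacy classes}

Questions on products of conjugacy classes, such as those on covering numbers \cite{AH} or on the conjugacy class exponent \cite{GMZ}, are instances of the following one.

\textbf{Problem 1}. Given conjugacy classes $C_1,\ldots,C_k$ of a finite group of Lie type, decide whether $1\in C_1\cdots C_k$.

The number of solutions of $g_1\cdots g_k=1$, $g_i\in C_i$, is a sum over the irreducible characters. The usual approach is to show that the trivial character outweighs the others. This requires the field to be large in terms of the rank \cite{BLST,TT}, or the group to be sufficiently large \cite{LT}. For closures of classes of $\GL_n(\mathbb{C})$ the analogous problem was solved by Crawley-Boevey \cite{Cr}. Counting formulas over suitable finite fields are given in \cite{HLR,Sc,KNWG}, where they are used to study the geometry of the variety of solutions.

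A theorem of Gow \cite{Gow} stands out in that it holds over every finite field: in a simple group of Lie type, the product of two regular semisimple classes contains every non-identity semisimple element. It is one of the main tools of \cite{GMZ}. Guralnick and Tiep \cite{GT} extended it to a wider family of groups, still for two regular classes. Our aim is to remove the regularity assumption.

Let $\bG$ be a connected reductive group in characteristic $p$ whose derived subgroup $\bS$ is simple and simply connected. Let $F$ be the Frobenius map of an $\FF_q$-structure on $\bG$, and set $G=\bG^F$, $S=\bS^F$. The main cases are $G=S$ and the general linear and unitary groups. The Suzuki and Ree groups are not included.

Let $\Phi$ be the root system of $\bG$. For $s\in G$ semisimple, let $\Phi_s\subseteq\Phi$ be the root system of $C_{\bG}(s)$. Let $\mathcal{G}$ be a complex simple group with root system $\Phi$, and let $\mathcal{H}$ be its connected reductive subgroup of maximal rank with root system $\Phi_s$. We set
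$$\alpha(s)=\max\left\{\frac{\dim v^{\mathcal{H}}}{\dim v^{\mathcal{G}}}\ :\ 1\neq v\in\mathcal{H}\mbox{ unipotent}\right\},$$
and $\alpha(s)=0$ if $s$ is regular. For Levi subgroups this invariant was introduced by Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST}. We have $\alpha(s)\leq1$, with equality only for central $s$.

\begin{theor}\label{main}
Let $s_1,\ldots,s_k\in G$ be semisimple elements with $s_1\cdots s_k\in S$, and let $C_i$ be the conjugacy class of $s_i$. Suppose that
\begin{equation}\label{cond}
\sum_{i=1}^k\bigl(1-\alpha(s_i)\bigr)>2.
\end{equation}
Then the number of solutions of $g_1\cdots g_k=1$, $g_i\in C_i$, is congruent to $|S|$ modulo $q|S|_p$. In particular, $1\in C_1\cdots C_k$.

Consequently, $C_1\cdots C_k$ contains every semisimple element of $S$. It contains every regular semisimple element of $S$ as soon as the sum in \eqref{cond} exceeds $1$.
\end{theor}

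Two regular classes and one non-central class satisfy \eqref{cond}, which gives Gow's theorem for these groups. If the sum in \eqref{cond} equals $2$, there may be no solution in $G$ even when there is one in $\bG$; see Example \ref{sp4}. So the inequality is best possible. It is a sufficient condition only, and Problem 1 remains open below this threshold.

From Gow we take the idea that, $p$-adically, the dominant term of the character sum comes from the Steinberg character. From \cite{BLST} we take the idea of controlling character values by unipotent supports. We use these supports only at an auxiliary large prime, to prove an inequality about Weyl groups. That inequality gives a divisibility property of character values in every characteristic, up to a bounded denominator. The denominator is then removed by passing to all extensions of $\FF_q$, an argument that goes back to Ax \cite{Ax}.

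The same inequality has the following consequence.

\begin{theor}\label{bound}
There is a constant $f$, depending only on $\Phi$, such that $|\chi(s)|\leq f\cdot\chi(1)^{\alpha(s)}$ for every $\chi\in\Irr(G)$ and every semisimple $s\in G$.
\end{theor}

Bounds of this shape are proved in \cite{BLST,TT} in good characteristic, for elements (not necessarily semisimple) whose centralizer lies in a proper Levi subgroup. Theorem \ref{bound} needs neither assumption.

\subsection{Classical and exceptional groups}

In a classical group, the \emph{support} $\supp(s)$ is the codimension of a largest eigenspace of $s$ on the natural module over $\overline{\FF}_q$.

\begin{theor}\label{explicit}
Let $G=S$, or let $G$ be a general linear or unitary group. Then each condition in Table {\rm\ref{tab}} implies \eqref{cond}, and hence the conclusions of Theorem {\rm\ref{main}}.
\end{theor}

\begin{table}[ht]
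\caption{Sufficient conditions, for untwisted and twisted groups}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
$\bS$ & condition & reference\\ \hline
$\SL_n$ & $\sum\supp(s_i)>2n$ & Lemma \ref{classical}\\
$\Sp_n$ & $\sum\supp(s_i)>2n+4$ & Lemma \ref{classical}\\
$\Spin_n$, $n\geq7$ ($q$ odd if $n$ is odd) & $\sum\supp(s_i)>2n+8$ & Lemma \ref{classical}\\
$E_6$, $E_7$, $E_8$ & at least $8$ of the $s_i$ are non-central & Lemma \ref{except}\\ \hline
\end{tabular}
\end{table}

The bounds for the classical groups are sharp up to an additive constant, as one sees by taking two regular classes which are not mutually inverse.

The \emph{covering number} $\cn(C)$ of a non-trivial class $C$ of a simple group is the least $k$ such that $C^k$ is the whole group. Problem 4 of \cite{GMZ} asks for its value. Liebeck and Shalev \cite{LS} determined it up to an unspecified constant factor. For semisimple classes we have explicit bounds.

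\begin{corol}\label{cover}
Suppose that $S/Z(S)$ is simple, and let $C$ be the image in it of the class of a non-central semisimple element $s\in S$. Then $\cn(C)\leq 4/(1-\alpha(s))+2$. For the classical groups of Table {\rm\ref{tab}},
$$\frac{n-2}{\supp(s)}\leq\cn(C)\leq\frac{4(n+4)}{\supp(s)}+2,$$
and $\cn(C)\leq16$ in types $E_6$, $E_7$, $E_8$.
\end{corol}

\subsection{The conjugacy class exponent}

For an element $g$ of a finite group $L$, let $e(g)$ be the least $k\geq1$ such that some product of $k$ conjugates of $g$ equals $1$. The \emph{conjugacy class exponent} $e(L)$ is the maximum of these numbers. Garonzi, Montijo and Zalesski \cite{GMZ} posed the next problem.

\textbf{Problem 2}. Find $e(L)$ for the non-abelian finite simple groups $L$.

They show that $e(L)\leq36$ unless $L$ is linear or unitary. Write $\PSL^+_n=\PSL_n$, $\PSL_n^-=\PSU_n$ and $m=(q-\ep)/(n,q-\ep)$. For $L=\PSL^\ep_n(q)$ they obtain the lower bound $\min\{n,m\}$, and the upper bounds $n$ (linear case) and $3n+3$ (unitary case). We prove an upper bound which does not grow with $n$.

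\begin{theor}\label{expo}
Let $L=\PSL_n^\ep(q)$ be simple, $n>2$, and let $m=(q-\ep)/(n,q-\ep)$.

$(1)$ $e(L)\leq36$ if $m<20$, and $e(L)\leq m$ if $m\geq20$.

$(2)$ If $20\leq m\leq n$ then $e(L)=m$.

$(3)$ If $\ep=+$ and $m\geq20$ then $e(L)=\min\{n,m\}$.
\end{theor}

We do not determine $e(L)$ for $m<20$, nor for the unitary groups with $n<m$.

\medskip
{\it Notation}. $W$ is the Weyl group of $\Phi$ and $N=|\Phi|/2$, while $W_s$ and $N_s$ have the same meaning for $\Phi_s$. The Steinberg character is $\St$, and $\ep_{\bH}=(-1)^r$ for a reductive group $\bH$ of $\FF_q$-rank $r$. We write $|G|_p$ and $|G|_{p'}$ for the $p$-part and the $p'$-part of $|G|$, and $\mathbf{e}(x)=\exp(2\pi ix)$. The conjugacy class of $g$ under $H$ is $g^H$.

\section{Some known facts and initial observations}

\subsection{General remarks}

Let $s\in G$ be semisimple. As $\bS$ is simply connected, $C_{\bG}(s)$ and $C_{\bS}(s)$ are connected. By Lang's theorem,
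\begin{equation}\label{oneclass}
s^G=s^S=(s^{\bG})^F.
\end{equation}

Let $\bT$ be an $F$-stable maximal torus, with character group $X$ and cocharacter group $Y$. The group $\bG$ embeds, compatibly with $F$, in $\widetilde{\bG}=(\bG\times\bT)/Z(\bG)$, where the centre is taken as a group scheme (a regular embedding, see \cite[\S1.7]{GM}). The derived subgroup is still $\bS$, so by \eqref{oneclass} the semisimple classes of $G$ are unchanged. For $\widetilde{\bG}$ the quotient of the character group by the root lattice is torsion-free.

\emph{In Sections $2$--$4$ we replace $\bG$ by $\widetilde{\bG}$. Thus $X/\ZZ\Phi$ and $Y/\ZZ\Phi^\vee$ are torsion-free.}

A unipotent element $v$ of a complex reductive group has an associated cocharacter $h$, coming from an $\SL_2$-homomorphism, which we may take in a fixed maximal torus. The dimension of the class of $v$ is
\begin{equation}\label{dim}
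\sum_{\gamma}\psi(\langle\gamma,h\rangle),\qquad \psi(j)=\min\{|j|/2,1\},
\end{equation}
where $\gamma$ runs over the roots. In sufficiently large characteristic the same cocharacters occur and the same formula holds \cite[Ch. 5]{Ca}. So in large characteristic $\alpha(s)$ may be computed in $C_{\bG}(s)\leq\bG$.

If $s$ is not central, then $\alpha(s)<1$. Indeed, $\operatorname{Lie}\mathcal{H}$ acts faithfully on $\operatorname{Lie}\mathcal{G}/\operatorname{Lie}\mathcal{H}$, because the kernel is an ideal of $\operatorname{Lie}\mathcal{G}$.

\begin{lemma}[Frobenius]\label{frob}
The number of solutions of $g_1\cdots g_k=1$ with $g_i\in C_i=s_i^G$ is $\sum_{\chi\in\Irr(G)}t_\chi$, where
$$t_\chi=\frac{|C_1|\cdots|C_k|}{|G|}\cdot\frac{\chi(s_1)\cdots\chi(s_k)}{\chi(1)^{k-2}}.$$
\end{lemma}

\subsection{Some known facts about characters}

Fix an isomorphism $\overline{\FF}_q^\times\cong(\QQ/\ZZ)_{p'}$, so that the elements of $\bT$ are represented by vectors $y\in Y\otimes\QQ$. The map $F$ acts on $Y$ as $q\sigma$, with $\sigma$ of finite order. For $w\in W$, let $\bT_w$ be an $F$-stable maximal torus of type $w$ with respect to $\bT$, and identify $\bT_w^F$ with $\bT^{wF}$.

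Let $\xi\in(X\otimes\QQ)/X$. We call $(w,\xi)$ \emph{admissible} if $\langle\xi,(wF-1)Y\rangle\subseteq\ZZ$. The characters of $\bT^{wF}$ are then
$$\theta_{w,\xi}(y)=\mathbf{e}\bigl(\langle\xi,(wF-1)y\rangle\bigr),\qquad (w,\xi)\mbox{ admissible},$$
see \cite[\S5]{DL}. Let $R_{w,\xi}$ be the corresponding Deligne--Lusztig character. The stabilizer $W_\xi$ of $\xi$ in $W$ is a reflection group. For fixed $\xi$, the elements $w$ with $(w,\xi)$ admissible form a coset $W_\xi w_1$, if there are any.

The irreducible $W_\xi$-modules are partitioned into Lusztig's families. His $a$-function is constant on each family, and tensoring with $\sgn$ permutes the families.

\begin{lemma}\label{lus} {\rm\cite[Theorem 4.23 and \S4.26]{Lu1}}
Every $\chi\in\Irr(G)$ determines a $W$-orbit of pairs $(\xi,\cF)$, with $\cF$ a family of $W_\xi$, such that the following hold. Set $a(\chi)=a(\cF)$ and $a^*(\chi)=a(\cF\otimes\sgn)$.

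$(1)$ $\langle\chi,R_{w,\xi}\rangle=0$ unless $\xi$ occurs in the orbit. If $(\xi,\cF)$ is in the orbit, the function $w\mapsto\langle\chi,R_{w,\xi}\rangle$ on $W_\xi w_1$ is a linear combination of functions $w\mapsto\tr(w\sigma,\widetilde E)$, where $\widetilde E$ is an extension of some $E\in\cF$ to $\langle W_\xi,w_1\sigma\rangle$.

$(2)$ $\chi(1)=c^{-1}q^{a(\chi)}P(q)$, where $c$ is a positive integer bounded in terms of $\Phi$, and $P$ is a product of cyclotomic polynomials with $a(\chi)+\deg P=N-a^*(\chi)$.

$(3)$ $a(\chi)\leq N$, with equality exactly for the $|G:S|$ characters $\St\otimes\lambda$, $\lambda\in\Irr(G/S)$.
\end{lemma}

Now let $s\in\bT^F$ be represented by $y$, and set $\bH=C_{\bG}(s)$. Then $W_s$ is the stabilizer of $s$ in $W$. For $w\in W_s$, let $Q_w$ be the Green function of $\bH^F$ of type $w$. Let $\bigoplus_{j=0}^{N_s}A_j$ be the coinvariant algebra of $W_s$. Then $A_{N_s-j}\cong A_j\otimes\sgn$ as $W_s$-modules. By Molien's formula and the formula for $|\bH^F|$,
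\begin{equation}\label{green}
Q_w(1)=\ep_{\bH}\ep_{\bT_w}\frac{|\bH^F|_{p'}}{|\bT_w^F|}=\sum_j\tr(w\sigma,A_j)\,q^j\equiv1\pmod q.
\end{equation}

The next lemma restates \cite[Corollary 7.6 and Theorem 4.2]{DL}, with the tori grouped by type.

\begin{lemma}\label{dl}
$(1)$ For $\chi\in\Irr(G)$,
$$|W_s|\,\chi(s)=\sum_{w\in W_s}\ \sum_{(w,\xi)\ {\rm admissible}}Q_w(1)\,\langle\chi,R_{w,\xi}\rangle\,\theta_{w,\xi}(y).$$

$(2)$ If $\sigma=1$ and $u\in\bH^F$ is unipotent, then
$$|W_s|\,R_{w,\xi}(su)=\sum_{z\in W,\ zwz^{-1}\in W_s}\theta_{zwz^{-1},z\xi}(y)\,Q_{zwz^{-1}}(u).$$
\end{lemma}

If $\sigma=1$ and $E'\in\Irr(W_s)$, set $Q_{E'}=|W_s|^{-1}\sum_{w\in W_s}\tr(w,E')Q_w$. Let $\cO(E')$ be the unipotent class of $\bH$ attached to $E'$ by the Springer correspondence, normalized so that the trivial module gives the regular class.

\begin{lemma}\label{large}
Suppose that $\sigma=1$ and that $p$ is sufficiently large for the given root datum.

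$(1)$ {\rm(\cite[\S24]{Lu2}, \cite{Sh})} $Q_{E'}$ vanishes outside the closure of $\cO(E')$. For a fixed class $\cO$, the restrictions to $\cO^F$ of the functions $Q_{E'}$ with $\cO(E')=\cO$ are linearly independent. If $E'$ occurs in $A_j$, then $\dim\cO(E')\geq2(N_s-j)$.

$(2)$ {\rm\cite[Theorem 11.2]{Lu3}} If $\chi\in\Irr(G)$ is non-zero at an element with unipotent part $u$, then $\dim u^{\bG}\leq2(N-a(\chi))$.
\end{lemma}

In (2), the number $2(N-a(\chi))$ is the dimension of the unipotent support of $\chi$.

\section{Character values at semisimple elements}

We keep $s$, $y$ and $A_j$ as above. For $\xi\in(X\otimes\QQ)/X$, set $W_{s,\xi}=W_s\cap W_\xi$ and
$$\kappa_\xi(x)=\mathbf{e}\bigl(\langle\xi,xy-y\rangle\bigr),\qquad x\in W_{s,\xi}.$$
Here $xy-y\in Y$, and $\langle\xi,x\lambda\rangle\equiv\langle\xi,\lambda\rangle\pmod\ZZ$ for all $\lambda\in Y$. Hence $\kappa_\xi$ is a linear character of $W_{s,\xi}$.

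Suppose that $w_1\in W_s$ and that $(w_1,\xi)$ is admissible. Then $(w_1F-1)y\in Y$, and $(xw_1F-1)y=x(w_1F-1)y+(xy-y)$. Therefore
\begin{equation}\label{kappa}
\theta_{xw_1,\xi}(y)=\kappa_\xi(x)\,\theta_{w_1,\xi}(y)\qquad(x\in W_{s,\xi}).
\end{equation}

\begin{lemma}\label{weyl}
Let $E\in\Irr(W_\xi)$. If $W_{s,\xi}$ fixes a non-zero vector of $A_j\otimes E\otimes\kappa_\xi$, then
$$N_s-j\leq\alpha(s)\,(N-a(E)).$$
\end{lemma}

\begin{proof}
The statement involves only the root datum, $y$, $\xi$ and $E$. So we are free to change the characteristic and the Frobenius map. Choose $M\geq1$ with $M\xi=0$ and $My\in Y$, and choose a large prime $\ell\equiv1\pmod{M^2}$. In this proof, $\bG$ is the split group over $\FF_\ell$ with the given root datum, and $s\in\bT^F$ is the element represented by $y$. Then $\Phi_s$ is the same as before.

For $z\in W$, the pair $(x,z\xi)$ is admissible exactly when $x\in W_{z\xi}$. As $(\ell-1)y\in MY$, we have $\theta_{1,z\xi}(y)=1$. So \eqref{kappa} gives $\theta_{x,z\xi}(y)=\kappa_{z\xi}(x)$ for $x\in W_{s,z\xi}$. Consider the class function
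$$R=\frac1{|W_\xi|}\sum_{x\in W_\xi}\tr(x,E)\,R_{x,\xi}.$$
By Lemma \ref{lus}(1) and the orthogonality relations of $W_\xi$, it is a linear combination of irreducible characters $\chi$ with $a(\chi)=a(E)$.

We have $Q_x=\sum_{E'}\tr(x,E')Q_{E'}$. So Lemma \ref{dl}(2) yields, for $u\in\bH^F$ unipotent,
$$R(su)=\sum_{E'\in\Irr(W_s)}m_{E'}Q_{E'}(u),$$
where
$$m_{E'}=\sum_{z\in W}\frac{|W_{s,z\xi}|}{|W_s||W_\xi|}\,\dim\bigl(E'\otimes{}^zE\otimes\kappa_{z\xi}\bigr)^{W_{s,z\xi}}.$$
All terms of the last sum are non-negative. By hypothesis, the term with $z=1$ is positive for some constituent $E'$ of $A_j$. Hence $m_{E'}>0$ for this $E'$.

Among the classes $\cO(E'')$ with $m_{E''}>0$, choose one, $\cO$ say, of largest dimension. By Lemma \ref{large}(1), we have $\dim\cO\geq\dim\cO(E')\geq2(N_s-j)$, and $R(su)\neq0$ for some $u\in\cO^F$. So $\chi(su)\neq0$ for some $\chi$ with $a(\chi)=a(E)$. By Lemma \ref{large}(2),
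$$2(N_s-j)\leq\dim u^{\bH}\leq\alpha(s)\dim u^{\bG}\leq2\alpha(s)(N-a(E)).\qedhere$$
\end{proof}

We return to arbitrary $p$ and $F$.

\begin{prop}\label{value}
Let $\chi\in\Irr(G)$ and let $s\in G$ be semisimple. Then
$$|W_s|\,\chi(s)=\sum_{j=0}^{N_s}c_jq^j,$$
where the $c_j$ are algebraic integers, $|c_j|\leq|W|^4$, and $c_j=0$ unless
$$N_s-\alpha(s)\bigl(N-a(\chi)\bigr)\ \leq\ j\ \leq\ \alpha(s)\bigl(N-a^*(\chi)\bigr).$$
\end{prop}

\begin{proof}
Choose $\bT$ containing $s$. By Lemma \ref{dl}(1) and \eqref{green}, the formula holds with
$$c_j=\sum_\xi\sum_w\tr(w\sigma,A_j)\,\langle\chi,R_{w,\xi}\rangle\,\theta_{w,\xi}(y),$$
where $w$ runs over the elements of $W_s$ with $(w,\xi)$ admissible. At most $|W|$ values of $\xi$ contribute. The traces and the multiplicities are integers of absolute value at most $|W|$. This proves the first two claims.

Suppose that $c_j\neq0$. Then the inner sum is non-zero for some $\xi$, which must belong to a pair $(\xi,\cF)$ attached to $\chi$. This sum runs over a coset $W_{s,\xi}w_1$. By \eqref{kappa} and Lemma \ref{lus}(1), there is $E\in\cF$ such that
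$$\sum_{x\in W_{s,\xi}}\kappa_\xi(x)\,\tr(xw_1\sigma,A_j\otimes\widetilde E)\neq0.$$
So the operator $\sum_x\kappa_\xi(x)x$ is non-zero on $A_j\otimes E$. In other words, $W_{s,\xi}$ fixes a non-zero vector of $A_j\otimes E\otimes\kappa_\xi$, and Lemma \ref{weyl} gives the lower bound for $j$.

The two sign characters agree on $W_{s,\xi}$, so $A_j\otimes E\cong A_{N_s-j}\otimes(E\otimes\sgn)$ for this group. Lemma \ref{weyl}, applied to $N_s-j$ and $E\otimes\sgn$, gives the upper bound.
\end{proof}

\section{The number of solutions}

Let $v_p$ be a valuation of $\overline{\QQ}$ extending the $p$-adic one. Let $s_1,\ldots,s_k$ be as in Theorem \ref{main}, and let $\mathcal{N}$ be the number of solutions. We first prove the required congruence up to a factor that does not depend on $q$.

\begin{lemma}\label{approx}
The integer $|W|^k(\mathcal{N}-|S|)$ is divisible by $q^{N+1}$.
\end{lemma}

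\begin{proof}
Write $\alpha_i=\alpha(s_i)$, $N_i=N_{s_i}$ and $\bH_i=C_{\bG}(s_i)$. By \eqref{cond}, $k\geq3$ and $k-2-\sum\alpha_i>0$. We use Lemma \ref{frob}.

Let $\chi\in\Irr(G)$ with $a=a(\chi)<N$. We have $|G|_p=q^N$ and $|C_i|_p=q^{N-N_i}$. By Lemma \ref{lus}(2), $v_p(\chi(1))\leq v_p(q^a)$. By Proposition \ref{value}, $v_p(|W|\chi(s_i))\geq v_p(q^{j_i})$, where $j_i=\lceil N_i-\alpha_i(N-a)\rceil$. Hence $v_p(|W|^kt_\chi)\geq v_p(q^b)$, where
\begin{align*}
b&=\sum_i(N-N_i)-N+\sum_ij_i-(k-2)a\\
&\geq N+\Bigl(k-2-\sum_i\alpha_i\Bigr)(N-a)>N.
\end{align*}
As $b$ is an integer, $b\geq N+1$.

By Lemma \ref{lus}(3), the remaining characters are the $\St\otimes\lambda$, and $\lambda(s_1\cdots s_k)=1$ for all of them. Set
$$\omega_i=\frac{|C_i|\St(s_i)}{q^N}=\ep_{\bG}\ep_{\bH_i}\frac{|G|_{p'}}{|\bH_i^F|_{p'}}.$$
The total contribution of these characters is
$$|G:S|\,\frac{q^{2N}}{|G|}\,\omega_1\cdots\omega_k=|S|\cdot\frac{\omega_1\cdots\omega_k}{(|S|_{p'})^2}.$$
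By \eqref{green}, applied to $\bH_i$ and to $\bG$ with the same torus, $\omega_i\equiv1\pmod q$ in $\ZZ_{(p)}$. Moreover $|S|_{p'}\equiv\pm1\pmod q$. So this contribution is congruent to $|S|$ modulo $q^{N+1}$.
\end{proof}

\begin{lemma}\label{slope}
Let $\mathbf{X},\mathbf{X}'$ be varieties over $\FF_q$, and set $d_r=|\mathbf{X}(\FF_{q^r})|-|\mathbf{X}'(\FF_{q^r})|$. Let $b,c$ be positive integers such that $q^{rb}$ divides $cd_r$ for all $r\geq1$. Then $q^b$ divides $d_1$.
\end{lemma}

\begin{proof}
By the rationality of the zeta function \cite{Dw}, $d_r=\sum_{j=1}^tn_j\eta_j^r$ for all $r\geq1$, with non-zero integers $n_j$ and distinct non-zero algebraic numbers $\eta_j$. Inverting a Vandermonde matrix, we express $\eta_j^r$ as a linear combination of $d_r,\ldots,d_{r+t-1}$ with coefficients independent of $r$. So $rv_p(\eta_j)\geq rv_p(q^b)-c'$ for a constant $c'$ and all $r$. It follows that $v_p(\eta_j)\geq v_p(q^b)$ for every $j$. As the $n_j$ are integers, $v_p(d_1)\geq v_p(q^b)$.
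\end{proof}

\begin{prop}\label{exact}
$\mathcal{N}\equiv|S|\pmod{q^{N+1}}$.
\end{prop}

\begin{proof}
Let $\mathbf{X}$ be the variety of tuples $(g_1,\ldots,g_k)\in\prod_is_i^{\bG}$ with product $1$. By \eqref{oneclass}, $|\mathbf{X}(\FF_{q^r})|$ is the number of solutions of the same problem in $\bG^{F^r}$. The numbers $\alpha(s_i)$ do not depend on $r$. So Lemma \ref{approx} holds for every $F^r$, and Lemma \ref{slope} applies with $\mathbf{X}'=\bS$, $b=N+1$ and $c=|W|^k$.
\end{proof}

\section{Classical and exceptional groups}

\subsection{Classical groups}

For $\SL_n$ and split Levi subgroups, the following bound is contained in \cite{BLST}.

\begin{lemma}\label{classical}
Let $s$ be a semisimple element of one of the classical groups in Theorem {\rm\ref{explicit}}. Then $1-\alpha(s)\geq\supp(s)/(n+c)$, where $c=0,2,4$ for $\bS=\SL_n,\Sp_n,\Spin_n$, respectively.
\end{lemma}

\begin{proof}
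Lift the eigenvalues of $s$ to $\mathbb{C}$. Then we may take for $\mathcal{H}$ the connected centralizer, in $\SL(V)$, $\Sp(V)$ or $\SO(V)$, of a semisimple element with eigenspaces $V_x$. Their dimensions $n_x$ have maximum $\nu=n-\supp(s)$. We must show that $\alpha(s)\leq(\nu+c)/(n+c)$.

Let $v\in\mathcal{H}$ be unipotent. If $v$ has Jordan type $\lambda$ on an invariant subspace $U\neq0$, with dual partition $\lambda'$, set
$$D(U)=(\dim U)^2-\sum_j(\lambda_j')^2,\qquad o(U)=\dim U-\#\{i:\lambda_i\mbox{ odd}\}.$$
Write $D,o$ for the values on $V$, and $D_x,o_x$ for those on $V_x$. Both $\lambda'$ and $o$ are additive on direct sums. So the Cauchy--Schwarz inequality gives the first of the following estimates, and the second is immediate:
\begin{equation}\label{cs}
D\geq\sum_x\frac n{n_x}D_x,\qquad o(U)\leq2(\dim U-\lambda_1')\leq\frac{2D(U)}{\dim U}.
\end{equation}
We use the standard formulas for class dimensions \cite[\S13.1]{Ca}.

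(i) For $\SL(V)$ we have $\dim v^{\mathcal{G}}=D$ and $\dim v^{\mathcal{H}}=\sum_xD_x\leq\nu D/n$.

(ii) For $\Sp(V)$ we have $2\dim v^{\mathcal{G}}=D+o$ and
$$2\dim v^{\mathcal{H}}=\sum_xD_x+o_1+o_{-1}\leq\frac\nu nD+o.$$
As $o\leq2D/n$, the ratio is at most $(\nu+2)/(n+2)$.

(iii) For $\SO(V)$ we have $2\dim v^{\mathcal{H}}=\sum_{x=\pm1}(D_x-o_x)+\sum_{x\neq\pm1}D_x$. By \eqref{cs},
$$2\dim v^{\mathcal{G}}=D-o\geq\sum_{x=\pm1}\frac n{n_x}(D_x-o_x)+\sum_{x\neq\pm1}\frac{n-2}{n_x}D_x.$$
So $\alpha(s)$ is at most the largest of the numbers $n_{\pm1}/n$ and $n_x/(n-2)$, $x\neq\pm1$. In the latter case $n_x\leq n/2$. As $n\geq7$, this gives $6n_x\leq4n-8$, that is, $n_x/(n-2)\leq(n_x+4)/(n+4)$. The claim follows.
\end{proof}

\subsection{Groups of type $E_6$, $E_7$, $E_8$}

\begin{lemma}\label{except}
If $\Phi$ is of type $E_6$, $E_7$ or $E_8$ and $s$ is non-central, then $1-\alpha(s)\geq3/11$.
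\end{lemma}

\begin{proof}
Let $v\in\mathcal{H}$ be unipotent with associated cocharacter $h$, and write $\psi(\gamma)$ for $\psi(\langle\gamma,h\rangle)$. This function is subadditive. Let $\Sigma_0$ be its sum over $\Phi_s$, and $\Sigma_1$ its sum over $\Phi\setminus\Phi_s$. By \eqref{dim}, $\dim v^{\mathcal{H}}=\Sigma_0$ and $\dim v^{\mathcal{G}}=\Sigma_0+\Sigma_1$.

Let $\mathsf{h}$ be the Coxeter number of $\Phi$, and $\mathsf{h}'$ the largest Coxeter number of a component of $\Phi_s$. In a simply laced irreducible system with Coxeter number $\mathsf{h}$, every root is a sum of exactly $\mathsf{h}-2$ unordered pairs of roots.

As $\Phi_s$ is closed, each $\beta\in\Phi_s$ is therefore a sum of at least $\mathsf{h}-\mathsf{h}'$ pairs of roots lying outside $\Phi_s$. Hence
$$(\mathsf{h}-\mathsf{h}')\,\psi(\beta)\leq\sum_{\gamma\notin\Phi_s,\ \beta-\gamma\in\Phi}\psi(\gamma).$$
If $\gamma\notin\Phi_s$, each pair with sum $\gamma$ has at most one member in $\Phi_s$. So $\gamma$ occurs on the right for at most $\mathsf{h}-2$ roots $\beta$. Summing over $\beta$, we get $(\mathsf{h}-\mathsf{h}')\Sigma_0\leq(\mathsf{h}-2)\Sigma_1$, and so
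$$1-\alpha(s)\geq\frac{\mathsf{h}-\mathsf{h}'}{2\mathsf{h}-\mathsf{h}'-2}.$$
For $E_6,E_7,E_8$ we have $\mathsf{h}=12,18,30$ and $\mathsf{h}'\leq8,12,18$. The resulting bounds are $2/7$, $3/11$ and $3/10$.
\end{proof}

\subsection{The case of equality}

\begin{examp}\label{sp4}
Let $G=\Sp_4(q)$ with $q\geq5$ odd. Let $s$ have eigenvalues $\lambda,1,1,\lambda^{-1}$, where $\pm1\neq\lambda\in\FF_q^\times$. The non-trivial unipotent elements of $\mathcal{H}$ are transvections, so $\alpha(s)=2/4$. Thus the sum in \eqref{cond} equals $2$ for the triple $(s,s,t^{-1})$, whenever $t$ is regular semisimple.

Let $g_1,g_2$ be conjugates of $s$. Each has the form
$$g_iz=z+(\lambda-1)(z,f_i)e_i+(\lambda^{-1}-1)(e_i,z)f_i,\qquad(e_i,f_i)=1.$$
Set $A=(e_1,f_2)(e_2,f_1)$, $B=(e_1,e_2)(f_1,f_2)$ and $\mu=(\lambda-1)(\lambda^{-1}-1)$. The Gram matrix of $e_1,f_1,e_2,f_2$ has Pfaffian $1-A-B$, and
\begin{align*}
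\det(g_1g_2-1)&=\det(g_2-g_1^{-1})=\mu^2(1-A-B)^2,\\
\tr(g_1g_2)&=2\tr(s)-4+\bigl((\lambda-1)^2+(\lambda^{-1}-1)^2\bigr)A+2\mu B.
\end{align*}
Over $\overline{\FF}_q$, all pairs $(A,B)$ with $A+B\neq1$ occur. The coefficients of $A$ and $B$ in the trace differ by $(\lambda-\lambda^{-1})^2\neq0$. So $s^{\bG}s^{\bG}$ contains every element of $\bG$ with four distinct eigenvalues.

Over $\FF_q$, however, $\det(g_1g_2-1)$ is always a square. Take $t=(t_1,t_2)\in\SL_2(q)\times\SL_2(q)$ with $\tr t_i\neq\pm2$, where $2-\tr t_1$ is a square and $2-\tr t_2$ is not. Then $t\in s^{\bG}s^{\bG}$ but $t\notin s^Gs^G$.
\end{examp}

\section{The exponent of linear and unitary groups}

Let $Q=\ep q$. We write $\GL_n(Q)$ and $\SL_n(Q)$ for the linear groups if $Q>0$, and for the unitary groups if $Q<0$. Let $Z=\{x\in\overline{\FF}_q^\times:x^Q=x\}$, a cyclic group of order $q-\ep$. The $n$-th powers in $Z$ form a subgroup of order $m=(q-\ep)/(n,q-\ep)$. An eigenvalue of multiplicity greater than $n/2$ is unique, so it lies in $Z$.

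By Theorem \ref{explicit}, whose proof does not use this section, we have:

\medskip
$(*)$ \emph{If $s_1,\ldots,s_k\in\GL_n(Q)$ are semisimple, $\prod\det s_i=1$ and $\sum\supp(s_i)>2n$, then $1$ is a product of $\SL_n(Q)$-conjugates of $s_1,\ldots,s_k$.}

\begin{lemma}\label{compress}
Let $A_1,\ldots,A_k\in\GL_n(Q)$ be semisimple, $k\geq5$, with $\prod\det A_i=1$. Suppose that $\rank(A_i-1)=b$ for $i\leq4$, where $0<b\leq n/2$, and that $0<\rank(A_i-1)<2b$ for $i\geq5$. Then $1$ is a product of $\SL_n(Q)$-conjugates of $A_1,\ldots,A_k$.
\end{lemma}

\begin{proof}
Each $A_i$ is conjugate to $\diag(B_i,1)$ with $B_i\in\GL_{2b}(Q)$. The elements $B_1,\ldots,B_4$ have support $b$, and $B_5$ is not scalar. Apply $(*)$ in dimension $2b$.
\end{proof}

\begin{lemma}\label{kill}
Let $g=su\in\SL_n(Q)$ be a Jordan decomposition. Suppose that $0$ is a sum of $r$ non-zero squares in $\FF_q$. Then $s^r$ is a product of $r$ conjugates of $g$ in $\SL_n(Q)$. The hypothesis holds for all $r\geq3$ if $q\neq2,3,5$, and for some $r\leq3$ in every case.
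\end{lemma}

\begin{proof}
The centralizer of $s$ in $\SL_n(Q)$ contains a direct product of groups $\SL_j(Q^d)$, in which $u$ is a product of regular unipotent elements. So it suffices to write $1$ as a product of $r$ conjugates of a regular unipotent element $v\in\SL_j(Q^d)$.

Let $\bU$ be the maximal unipotent subgroup of the algebraic group $\SL_j$ containing $v$. The centralizer $C_{\bU}(v)$ is connected of dimension $j-1$. Hence $v^{\bU}=v\bU'$, and the rational points of this coset form a single class under the rational points of $\bU$.

Let $h$ be the sum of the positive coroots of a rational maximal torus normalizing $\bU$. For $t\in\FF_q^\times$, the element $h(t)$ is rational and acts on $\bU/\bU'$ as the scalar $t^2$. If $\sum t_i^2=0$, the product of the conjugates of $v$ by $h(t_1),\ldots,h(t_r)$ lies in $\bU'$. Changing the last factor within its $\bU'$-coset, we make the product equal to $1$.

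If $q\neq2,3,5$, every non-zero element of $\FF_q$ is a sum of two non-zero squares. This is clear for $q$ even. For $q$ odd, a conic $x^2+y^2=c\neq0$ has at least $q-1>4$ points. So all $r\geq3$ are possible. For $q=2,3,5$ take $r=2,3,2$, respectively.
\end{proof}

\begin{prop}\label{upper}
Let $L=\PSL^\ep_n(q)$, and let $l\geq19$ be a multiple of $m$. Then $e(L)\leq\max\{20,l\}$ if $q\neq2,3,5$, and $e(L)\leq24$ otherwise.
\end{prop}

\begin{proof}
Let $g=su\in\SL_n(Q)$, and write $e(g)$ for the value of $e$ at the image of $g$ in $L$.

Suppose first that $q\in\{2,3,5\}$. Then $m\leq6$, so $m$ has a multiple $k$ with $5\leq k\leq8$. By Lemma \ref{kill}, it suffices to show that $e(t)\leq8$ for $t\in\SL_n(Q)$ semisimple and non-central. If $\supp(t)\geq n/2$, then $e(t)\leq5$ by $(*)$. Otherwise $t=\nu A$ with $\nu\in Z$ and $0<\rank(A-1)<n/2$. As $\det A=\nu^{-n}$, we have $\det A^k=1$. So $e(t)\leq k$ by Lemma \ref{compress}.

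Now let $q\neq2,3,5$. By Lemma \ref{kill}, $s^r$ is a product of $r$ conjugates of $g$ for every $r\geq3$. If $\supp(s^r)\geq n/2$ for $r=3$ or $r=4$, then $e(g)\leq5r\leq20$ by $(*)$.

So assume that $s^3$ and $s^4$ have eigenvalues $\nu_3,\nu_4\in Z$ of multiplicity greater than $n/2$. The two eigenspaces meet, and $s$ acts on their intersection as $\nu=\nu_4/\nu_3\in Z$. Set $A=\nu^{-1}s$ and $b_j=\rank(A^j-1)$. Then $b_3,b_4<n/2$ and $\det A^l=1$. Choose $r\in\{3,4\}$ with $b:=b_r$ maximal, and set $r'=l-4r\geq3$. We have
$$b_{r'}\leq b_1\leq b_3+b_4\leq2b.$$

(i) Suppose that $b_{r'}=0$. Then $s^{r'}$ is scalar, so $e(g)\leq r'$.

(ii) Suppose that $b_{r'}=2b$. Then $b_1=b_3+b_4$, so every eigenvalue $x$ of $A$ satisfies $x^3=1$ or $x^4=1$. Hence $s^{12}$ is scalar and $e(g)\leq12$.

(iii) Otherwise, Lemma \ref{compress} applies to $A^r,A^r,A^r,A^r,A^{r'}$. So the scalar $\nu^l$ is a product of $4r+r'=l$ conjugates of $g$.
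\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{bound}, \ref{explicit}, \ref{expo} and Corollary \ref{cover}}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The congruence is Proposition \ref{exact}, since $|S|_p=q^N$. It shows that the number of solutions is not divisible by $q^{N+1}$, so it is not zero. For the last two claims, add the class of $t^{-1}$, where $t\in S$ is semisimple. This increases the sum in \eqref{cond} by $1-\alpha(t)\geq0$, and by $1$ if $t$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{bound}}]
For the group $\widetilde G=\widetilde{\bG}^F$ of Section 2, Proposition \ref{value} gives $|\chi(s)|\leq f_1q^{\alpha(s)(N-a^*(\chi))}$, and Lemma \ref{lus}(2) gives $q^{N-a^*(\chi)}\leq f_2\chi(1)$. Here $f_1,f_2$ depend only on $\Phi$. This proves the theorem for $\widetilde G$.

Let $\chi\in\Irr(G)$, and let $\widetilde\chi\in\Irr(\widetilde G)$ lie over it. Then $\widetilde\chi|_G$ is a sum of $d$ conjugates of $\chi$, for some $d\geq1$. By \eqref{oneclass} they all agree at $s$. So $|\chi(s)|\leq d^{-1}f\cdot(d\chi(1))^{\alpha(s)}\leq f\cdot\chi(1)^{\alpha(s)}$.
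\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{explicit}}]
Use Lemmas \ref{classical} and \ref{except}, noting that $8\cdot3/11>2$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cover}}]
Let $k=\lfloor2/(1-\alpha(s))\rfloor+1$. By Theorem \ref{main}, $C^k$ contains every $p'$-element of $S/Z(S)$. By \cite[Theorem 1]{GLOST}, the word map $x^My^M$ is surjective on every non-abelian finite simple group when $M$ is a prime power. Taking $M=|S|_p$, we see that every element of $S/Z(S)$ is a product of two $p'$-elements. So $\cn(C)\leq2k$, and Lemmas \ref{classical} and \ref{except} give the stated upper bounds.

For the lower bound, note that a product of $l$ conjugates of $s$ has an eigenspace of codimension at most $l\cdot\supp(s)$, whereas a regular unipotent element has at most two Jordan blocks.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{expo}}]
If $m\geq20$ then $q>5$, and we take $l=m$ in Proposition \ref{upper}. If $m<20$, then $m$ has a multiple $l$ with $19\leq l\leq36$. This proves (1).

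We recall from \cite{GMZ} why $e(L)\geq\min\{n,m\}$. Let $\nu$ generate $Z$, and let $g=\diag(\nu^{1-n},\nu,\ldots,\nu)$. A product of $l<n$ conjugates of $g$ has the eigenvalue $\nu^l$. If this product is scalar, then $\nu^{ln}=1$, so $m$ divides $l$. Together with (1), this gives (2).

Finally, by Lev's theorem \cite{Lev}, $C^n=\PSL_n(q)$ for every non-trivial class $C$ when $n\geq3$ and $q\geq4$. So $e(L)\leq n$ if $\ep=+$, and (3) follows.
\end{proof}

\end{document}
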